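# ON THE ENVELOPING ALGEBRA OF THE LIE SUPERALGEBRA $P(n)$ MODULO ITS RADICAL

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\bar U$ be the enveloping algebra of $\widetilde p(n)$ modulo its radical. Serganova showed that at a typical central character $\bar U$ becomes a matrix algebra over a quotient of $U(gl(n))$. We prove a version of this theorem that applies to all central characters: $\bar U$ contains every matrix with entries in $P^2$, where $P$ is an explicit ideal of $U(gl(n))$. Every ideal with this property lies in $P$, and for $n\ge4$ the exponent $2$ cannot be lowered. The same construction disproves, for every $n\ge7$, Serganova's conjectural description of $\operatorname{Gr}\bar U$.

## 1. INTRODUCTION

This paper concerns the periplectic Lie superalgebra $\mathfrak g=\widetilde p(n)$, $n\ge2$, the stabilizer in $gl(n|n)$ of an odd non-degenerate symmetric form. Its even part is $\mathfrak g_0=gl(n)$, and its enveloping algebra $U$ has a non-zero nilpotent radical $I$ [12]. We write $\bar U=U/I$ and $A=U(\mathfrak g_0)$.

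Serganova computed the center of $\bar U$. She also proved that the quotient of $\bar U$ by a typical central character is a matrix algebra over the corresponding quotient of $A$ [14, Theorems 4.8 and 5.7]. Both results reflect the role of one central element $\Theta\in A$: the algebra $\bar U$ embeds in a matrix algebra $\operatorname{Mat}(A)$ and contains $\operatorname{Mat}(\Theta A)$ [14, Lemma 6.10]. At an atypical character $\Theta$ vanishes, and this inclusion gives no information.

We study the conductor of the embedding, that is, the largest ideal $J\subset A$ with $\operatorname{Mat}(J)\subset\bar U$. Let $P$ be the common annihilator of the simple highest weight $\mathfrak g_0$-modules whose highest weight $\lambda$ satisfies $\lambda_i-\lambda_j+j-i=1$ for some $i<j$. Our first result, Theorem 5.3, is that
$$\Theta A+P^2\subset J\subset P,\qquad\text{and}\qquad J\ne P\ \text{ for } n\ge4 .$$
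Unlike $\Theta A$, the ideal $P^2$ is non-zero modulo every central character. Simple $\mathfrak g$-modules, primitive ideals and simplicity of induced modules have been studied by Chen and Mazorchuk [5] and by Chen and Coulembier [4]. Simplicity of induced modules, however, detects only the radical of $J$.

Our second result is geometric. Let $Q\subset\mathfrak g^*$ be the closure of the set swept out by $\mathfrak g_0^*$ under the coadjoint action. Conjecture 6.5 of [14] asserts that $\operatorname{Gr}\bar U\cong\mathcal O(Q)$, and Theorem 6.6 there proves this after a localization. In Theorem 6.4 we show that **the conjecture is false for every $n\ge7$**. The conjecture would force $\operatorname{Gr}J$ to be a certain ideal of maximal minors, and we exhibit an element of $J$ whose symbol is not in that ideal. This argument does not use Section 5. We do not decide the conjecture for $n\le6$.

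## 2. PRELIMINARIES

Let $E=\mathbb C^n$, with basis $e_1,\dots,e_n$. Then $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_0=gl(E)$ has the matrix units $E_{ij}$ as a basis. The space $\mathfrak g_1=S^2E$ consists of symmetric matrices $b$, the space $\mathfrak g_{-1}=\Lambda^2E^*$ consists of skew matrices $c$, and $[b,c]=bc$. Put $d=n(n-1)/2$. Let $c_1,\dots,c_d$ be the root vectors of $\mathfrak g_{-1}$, and put $Y=c_1\cdots c_d$.

We write $U_k$ for the $\mathbb Z$-grading of $U$, $A^m$ for the standard filtration of $A$, and $Z_0$ for the center of $A$. We regard $R=\operatorname{Gr}A$ as the ring of polynomial functions of $q\in\operatorname{End}E$, by $E_{ij}(q)=q_{ji}$.

We record a highest weight $\lambda$ by the coordinates $t_i=\lambda_i+n-i$, and denote the corresponding simple $\mathfrak g_0$-module by $L(t)$. Let $h:A\to\mathbb C[t]$ be the Harish-Chandra projection along $\mathfrak n^-A+A\mathfrak n^+$. It identifies $Z_0$ with the symmetric polynomials. As in [14], put
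$$\Delta=\prod_{i<j}(t_i-t_j-1),\qquad \Theta=\prod_{i\ne j}(t_i-t_j-1).$$
We use the symbol $\Theta$ for any number of variables.

If $F\subset A$ is stable under $\operatorname{ad}\mathfrak g_0$, then $AF=FA$. If $v$ is a highest vector of $L(t)$, then $FL(t)=U(\mathfrak n^-)Fv$ is a submodule. Hence
$$FL(t)=0\iff h(F)\text{ vanishes at }t. \tag{2.1}$$
In particular, $F$ lies in
$$P=\bigcap_{\Delta(t)=0}\operatorname{Ann}_AL(t)$$
if and only if $\Delta$ divides every element of $h(F)$.

We use three classical facts.

**(A)** If $t_k-t_{k+1}\notin\mathbb Z$, then exchanging $t_k$ and $t_{k+1}$ does not change $\operatorname{Ann}_AL(t)$ [10, Chapter 5].

**(B)** The polynomial $SL(E)$-invariants of an operator $q$ and vectors $u_1,\dots,u_N$ are generated by the traces $\operatorname{tr}q^k$ and the determinants whose columns have the form $q^ku_i$ [13, §12].

**(C)** For $m\le n$, let $\operatorname{Alt}_m$ be antisymmetrization of $\mathbb C[x]=\mathbb C[x_1,\dots,x_n]$ in the first $m$ variables. Put $\delta_m=x_2x_3^2\cdots x_m^{m-1}$ and $D_mf=\operatorname{Alt}_mf/\operatorname{Alt}_m\delta_m$. Then $(f,g)\mapsto D_m(fg)$ is a perfect pairing on the free $\mathbb C[x]^{S_m}$-module $\mathbb C[x]$ [6].

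## 3. THE CONDUCTOR OF $\bar U$

The $(U,A)$-bimodule $K=U/U\mathfrak g_1=\Lambda(\mathfrak g_{-1})\otimes A$ is free over $A$. A basis is given by the monomials $c_G$, $G\subset\{1,\dots,d\}$. Tensoring $K$ with the Verma modules of $\mathfrak g_0$, which are jointly faithful for $A$, gives the Verma modules of $\mathfrak g$. The common annihilator of the latter is $I$ [14, Theorem 3.4]. So $\operatorname{Ann}_UK=I$, and
$$\bar U\subset\operatorname{End}_A(K)=\operatorname{Mat}(A),$$
where the matrices have size $2^d$.

Define $\varphi:U_d\to A$ by $u(Y\otimes1)=1\otimes\varphi(u)$, and put $J=\varphi(U_d)$. Since $AY=YA$, this is a two-sided ideal. Since $\Lambda^{d+1}\mathfrak g_1$ kills $K$, the PBW theorem gives $J=A\,\varphi(\Lambda^d\mathfrak g_1)$.

**Lemma 3.1.** *The largest ideal of $\operatorname{Mat}(A)$ contained in $\bar U$ is $\operatorname{Mat}(J)$.*

*Proof.* An element $u\in U_d$ kills every basis vector other than $Y$. Let $H'$ be the complement of $H$. Then the only possibly non-zero entry of $c_G\,u\,c_{H'}$ is $\pm\varphi(u)$, in position $(G,H)$. Thus $\operatorname{Mat}(J)\subset\bar U$. Conversely, the entry of any element of $\bar U$ in position $(\emptyset,\{1,\dots,d\})$ lies in $J$. □

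**Lemma 3.2.** $J\subset P$.

*Proof.* We use the singular vector from [14, Lemma 4.2]. Suppose that $t_{n-1}-t_n=1$. Let $v$ be a highest vector of $L(t)$, and let $c\in\mathfrak g_{-1}$ be the root vector of weight $-\varepsilon_{n-1}-\varepsilon_n$. The space $[\mathfrak g_1,c]$ lies in the sum of $\mathfrak n^+$ and the copy of $sl(2)$ on the last two indices, so it kills $v$. Hence $\mathfrak g_1$ kills $c\otimes v\in K\otimes_AL(t)$.

The submodule generated by $c\otimes v$ therefore lies in negative degrees. It contains $Y\otimes v$, so $Jv=0$. By (2.1), $JL(t)=0$.

A very general point of a hyperplane $t_i-t_j=1$, $i<j$, can be moved to the hyperplane $t_{n-1}-t_n=1$ by exchanges as in (A). So $h(J)$ vanishes on all these hyperplanes. □

For $b=b_1\cdots b_d\in\Lambda^d\mathfrak g_1$ we have $\varphi(b)\in A^d$, with symbol
$$\bar\varphi(b)=\pm\det\big([b_i,c_j]\big)\in R_d .$$
Indeed, removing all $2d$ odd factors of $bY$ takes at least $d$ brackets. It takes exactly $d$ when each bracket pairs some $b_i$ with some $c_j$. Let $\mathfrak j\subset\operatorname{Gr}J$ be the ideal of $R$ generated by these minors.

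By means of $(\Lambda^d\mathfrak g_1)^*\cong\Lambda^n\mathfrak g_1$, the minors become the coordinates of a polynomial map
$$\Gamma:\operatorname{End}E\to\Lambda^n(S^2E)\subset E^{\otimes2n},\qquad \Gamma(gqg^{-1})=(\det g)^{-2}g\,\Gamma(q).$$
At $q=\operatorname{diag}(x)$, a root vector of $\mathfrak g_1$ pairs only with the opposite root vector. For the root $\varepsilon_i+\varepsilon_j$, $i<j$, the value is a non-zero multiple of $x_i-x_j$. After rescaling $\Gamma$, we get
$$\Gamma(\operatorname{diag}x)=\prod_{i<j}(x_i-x_j)\sum_{\eta\in S_n}\operatorname{sgn}(\eta)\,e_{\eta1}^{\otimes2}\otimes\dots\otimes e_{\eta n}^{\otimes2}. \tag{3.1}$$

Call a finite-dimensional $\operatorname{ad}\mathfrak g_0$-submodule of $A$ or $R$ *low* if each of its weights has all coordinates at most $2$. The next lemma is in the spirit of Broer's restriction theorem for covariants [3]. Covariants vanishing on degenerate matrices were also studied in [7].

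**Lemma 3.3.** *If a low submodule $F\subset R$ vanishes on all diagonal matrices with a repeated entry, then $F\subset\mathfrak j$.*

*Proof.* We may assume that $F$ is simple. It is then a quotient of $(E^*)^{\otimes2n}\otimes\det^2$. So it is spanned by the coordinates of a polynomial map $\Psi:\operatorname{End}E\to E^{\otimes2n}$ that transforms like $\Gamma$.

For each partition $\pi$ of the $2n$ tensor positions into pairs, fix a numbering of the pairs. Let $e_{\pi,\eta}$ be the tensor with $e_{\eta j}$ in both positions of the $j$-th pair. Equivariance under diagonal and permutation matrices gives
$$\Psi(\operatorname{diag}x)=\sum_{\pi}\sum_{\eta\in S_n}f_\pi(x_{\eta1},\dots,x_{\eta n})\,e_{\pi,\eta}.$$
By hypothesis, $f_\pi=g_\pi\prod_{i<j}(x_i-x_j)$ for polynomials $g_\pi$.

Let $q^{(k)}$ denote $q$ acting in position $k$. Let $\widetilde\pi$ be a permutation of positions taking the standard numbered pairs to those of $\pi$. By (3.1), the identity
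$$\Psi(q)=\sum_\pi\widetilde\pi\; g_\pi\big(q^{(1)},q^{(3)},\dots,q^{(2n-1)}\big)\,\Gamma(q)$$
holds for diagonal $q$. By equivariance and density it holds for all $q$. □

**Lemma 3.4.** *Every low submodule $F\subset P$ lies in $J$. In particular, $\Theta\in J$.*

*Proof.* Let $F\subset A^m$, and use induction on $m$. For $u\in F$, the restriction of its degree $m$ symbol to diagonal matrices is the degree $m$ part of $h(u)$. Since $\Delta$ divides $h(u)$, Lemma 3.3 shows that these symbols lie in $\mathfrak j$.

By complete reducibility there is an equivariant map $\theta:F\to J\cap A^m$ that preserves degree $m$ symbols. By Lemma 3.2, $(1-\theta)F$ is a low submodule of $P\cap A^{m-1}$. It lies in $J$ by induction. □

## 4. DETERMINANTS IN $U(\mathfrak g_0)$

Let $\mathcal T$ be the space of $SL(E)$-equivariant multilinear maps $a:E^n\to A$. It contains $\det$, which we normalize by $\det(e_n,\dots,e_1)=1$. Let $s_{lk}$ exchange the arguments in positions $l$ and $k$, and put $s_k=s_{k,k+1}$. Define
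$$(\Omega_ka)(\dots,e_i,\dots)=\sum_jE_{ij}\,a(\dots,e_j,\dots),\qquad y_k=\Omega_k-\sum_{l<k}s_{lk},$$
where the displayed argument is in position $k$.

These operators give the action of the degenerate affine Hecke algebra from [1]. The identity $[\Omega_k,\Omega_l]=s_{kl}(\Omega_l-\Omega_k)$ shows that the $y_k$ commute. Also $s_ky_k=y_{k+1}s_k+1$, and $s_k$ commutes with $y_l$ for $l\ne k,k+1$.

For $f\in\mathbb C[x]$ put $a_f=f(y_1,\dots,y_n)\det$. The relations above give
$$s_ka_f=a_{\sigma_kf},\qquad \sigma_kf=\frac{f-(x_k-x_{k+1}+1)f^{s_k}}{x_k-x_{k+1}}. \tag{4.1}$$
For $f=x_1^{k_1}\cdots x_n^{k_n}$, the symbol of $a_f(v_1,\dots,v_n)$ is $\det(q^{k_1}v_1,\dots,q^{k_n}v_n)$.

**Lemma 4.1.** $h\big(a_f(e_n,\dots,e_1)\big)=f(t_n,\dots,t_1)$.

*Proof.* Put $\omega(a)=h(a(e_n,\dots,e_1))$ and $i=n+1-k$. Consider the sum over $j$ that defines $\omega(\Omega_ka)$. The terms with $j<i$ vanish, and the term with $j=i$ is $\lambda_i\omega(a)$.

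For $j>i$ we have $h(E_{ij}u)=h([E_{ij},u])$. By equivariance, this term equals $\omega(a)+\omega(s_{lk}a)$, where $l=n+1-j$. Adding the terms gives $\omega(y_ka)=t_i\,\omega(a)$. □

Thus $f\mapsto a_f$ is injective. By (4.1), $a_f$ is skew in positions $k,k+1$ exactly when $f=f^{s_k}$. If $f$ is symmetric, then $a_f=\zeta\det$ with $\zeta\in Z_0$ and $h(\zeta)=f$. So $f\mapsto a_f$ is linear over $Z_0=\mathbb C[x]^{S_n}$. By (B) and induction on the filtration, it maps $\mathbb C[x]$ onto $\mathcal T$.

Call an ordering of the coordinates of $t\in\mathbb C^n$ *attainable from $t$* if it can be reached from $(t_n,\dots,t_1)$ by exchanges of neighbors, none of the form $(z,z+1)\to(z+1,z)$.

**Lemma 4.2.** *If the values of $a_f$ kill $L(t)$, then $f$ vanishes at every ordering attainable from $t$. The converse holds if the $t_i$ are distinct.*

*Proof.* By (2.1) and Lemma 4.1, the polynomials $f$ for which $a_f$ kills $L(t)$ form the largest subspace that is stable under all $\sigma_k$ and vanishes at $(t_n,\dots,t_1)$.

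By (4.1), a stable subspace that vanishes at $\tau$ also vanishes at $s_k\tau$, unless $\tau_{k+1}=\tau_k+1$. This proves the first assertion. If the $t_i$ are distinct, (4.1) also shows that the polynomials vanishing at all attainable orderings form a stable subspace. □

Now consider $\mathcal C=\mathbb C[x]\otimes_{Z_0}\mathbb C[x']$. Its points are the pairs $(\tau,\tau')$ of orderings of one multiset. For $\Phi=\sum f_i\otimes f_i'$ put
$$a_\Phi(\mathbf v,\mathbf v')=\sum_i a_{f_i}(\mathbf v)\,a_{f_i'}(\mathbf v'),\qquad \mathcal K=\{\Phi\in\mathcal C\mid a_\Phi\text{ takes values in }J\}.$$

Color each $z\in\mathbb C$ black or white according to the parity of $\lfloor\operatorname{Re}z\rfloor$. Then $z$ and $z+1$ always have different colors. Call a point $(\tau,\tau')$ *opposite* if $\tau$ lists all entries of one color first, and $\tau'$ lists all entries of the other color first. One of the colors may be absent.

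**Lemma 4.3.** *The subspace $\mathcal K$ is an ideal of $\mathcal C$, and no opposite point is a zero of $\mathcal K$.*

*Proof.* The values of $a_{x_k\Phi}$ lie in the left ideal generated by the values of $a_\Phi$. By equivariance, moving $E_{ij}$ to the right in the definition of $\Omega_ka$ changes the result by a linear combination of values of $a$, with coefficients independent of $a$. So the values of $a_{x_k'\Phi}$ lie in the right ideal generated by the values of $a_\Phi$. Thus $\mathcal K$ is an ideal.

For $0\le p\le n$ put
$$\Phi_p=\Theta(x_1,\dots,x_p)\,\Theta(x_{p+1},\dots,x_n)\prod_{i\le p,\ j\le n-p}(x_i-x_j').$$
Suppose that $(\tau,\tau')$ is opposite and that the color listed first in $\tau$ has $p$ entries. Then $\Phi_p(\tau,\tau')\ne0$. It remains to show that $\Phi_p\in\mathcal K$.

The polynomial $\Phi_p$ is symmetric in each of four groups of variables, of sizes $p$, $n-p$, $n-p$, $p$. So $a_{\Phi_p}$ is skew in each of four groups of arguments. In a non-zero value on basis vectors, each $e_i$ occurs at most four times. The $i$-th coordinate of the weight of that value is the number of occurrences minus $2$. Hence the values span a low submodule. By Lemma 3.4 it suffices to show that they lie in $P$.

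By (2.1) and density, we need only show that they kill $L(t)$ when the coordinates of $t$ are distinct and $t_i=t_j+1$ for some $i<j$. By Lemma 4.2, the action of $a_f$ on $L(t)$ depends only on the values of $f$ at attainable orderings. It is therefore enough to prove that $\Phi_p(\tau,\tau')=0$ whenever $\tau$ and $\tau'$ are attainable. In every attainable ordering, $t_j$ precedes $t_i$.

Suppose that $\Phi_p(\tau,\tau')\neq0$. The factors $\Theta$ force $t_j$ to be among the first $p$ entries of $\tau$, and $t_i$ to be among the remaining ones. The last factor forces the first $n-p$ entries of $\tau'$ to be these remaining entries. Then $t_i$ precedes $t_j$ in $\tau'$, a contradiction. □

For $v,w\in E$ put
$$\kappa(v)=a_{\delta_n}(v,\dots,v),\qquad \kappa'(v,w)=a_{\delta_{n-1}}(v,\dots,v,w).$$

**Theorem 4.4.** *For all $v,w\in E$ we have $\kappa(v)\kappa'(v,w)\in J$. Consequently*
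$$\det(v,qv,\dots,q^{n-1}v)\,\det(v,qv,\dots,q^{n-2}v,w)\in\operatorname{Gr}J. \tag{4.2}$$

*Proof.* In a unitary representation of $S_m$, the orthogonal complement of the sum of the fixed spaces of $s_1,\dots,s_{m-1}$ is the sign component. Hence $f-(D_mf)\delta_m$, which is killed by $\operatorname{Alt}_m$, is a sum of polynomials each fixed by some $s_k$ with $k<m$. It follows that $a_f$ and $a_{(D_mf)\delta_m}$ agree when their first $m$ arguments are equal.

Put $Z'=\mathbb C[x']^{S_{n-1}}$ and $D=D_n\otimes D_{n-1}:\mathcal C\to Z'$. We obtain
$$a_\Phi(v,\dots,v,w)=\kappa(v)\,a_{D(\Phi)\delta_{n-1}}(v,\dots,v,w).$$
It suffices to prove that the ideal $D(\mathcal K)\subset Z'$ contains $1$.

Suppose that $D(\mathcal K)$ lies in a maximal ideal $\mathfrak m'$. By (C), $(\Phi,\Psi)\mapsto D(\Phi\Psi)$ is a perfect pairing on the free $Z'$-module $\mathcal C$. Since $\mathcal K$ is an ideal, it follows that $\mathcal K\subset\mathfrak m'\mathcal C$. So $\mathcal K$ vanishes at every point $(\tau,\tau')$ above $\mathfrak m'$.

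The ideal $\mathfrak m'$ prescribes only the underlying multiset and the last entry of $\tau'$. We can list the color of that entry first in $\tau$ and last in $\tau'$. This gives an opposite zero of $\mathcal K$, contrary to Lemma 4.3. □

**Lemma 4.5.** *If $n\ge4$, then $J\ne P$.*

*Proof.* Put $\Pi=\Delta(x_n,\dots,x_1)$. By (4.1),
$$\sigma_k(\Pi g)=\Pi\,\frac{g-(x_{k+1}-x_k+1)g^{s_k}}{x_k-x_{k+1}}.$$
Together with Lemma 4.1, this shows that $a_f$ takes values in $P$ exactly when $\Pi$ divides $f$. It also shows that
$$\mathcal T'=\{a_{\Pi g}\mid g(n,n-1,\dots,1)=0\}$$
is stable under $S_n$. Since $\mathcal T'$ is stable under the $y_k$, it is stable under the $\Omega_k$ and $Z_0$. As $a_\Pi\notin\mathcal T'$, it suffices to prove that every $J$-valued $a\in\mathcal T$ lies in $\mathcal T'$.

First, $\mathcal T'$ contains every $P$-valued element of $\mathcal T$ that is skew in two arguments. Indeed, we may assume that these are the first two. The corresponding polynomial $\Pi g$ is then symmetric in $x_1,x_2$, so $x_1-x_2-1$ divides $g$.

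Now let $a$ be $J$-valued. The $SL(E)$-module $\varphi(\Lambda^d\mathfrak g_1)$ is a quotient of $(E^*)^{\otimes2n}$. Let $\varphi_{\mathbf i}$ be the images of the dual basis tensors. By complete reducibility,
$$a(\mathbf v)=\sum_{\mathbf i}B(\mathbf v,e_{i_1},\dots,e_{i_{2n}})\,\varphi_{\mathbf i}$$
for an equivariant multilinear map $B:E^{3n}\to A$. By (B) and induction on the filtration, $B$ is a $Z_0$-linear combination of maps $\Omega_1^{k_1}\cdots\Omega_{3n}^{k_{3n}}B_0$, where $B_0$ is a product of three ordinary determinants.

The operators $\Omega_1,\dots,\Omega_n$ commute with contraction against the $\varphi_{\mathbf i}$. So $a$ is a $Z_0$-linear combination of maps $\Omega_1^{k_1}\cdots\Omega_n^{k_n}a'$, where $a'$ is the contraction of $\Omega_{n+1}^{k_{n+1}}\cdots\Omega_{3n}^{k_{3n}}B_0$. Each $a'$ is $J$-valued. Since $n\ge4$, two of its arguments enter the same determinant, so $a'$ is skew in them. Thus $a'\in\mathcal T'$, and hence $a\in\mathcal T'$. □

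## 5. ARBITRARY CENTRAL CHARACTERS

Fix a maximal ideal $\mathfrak m\subset Z_0$. Order the corresponding multiset as $\nu=(\nu_1,\dots,\nu_n)$ so that each congruence class modulo $\mathbb Z$ occupies an interval and is weakly decreasing there. Thus $\nu$ is dominant. Let $T$ be the completion of $\mathbb C[t]$ at $\nu$, and put $A_T=A\otimes_{Z_0}T$. Let $M$ be the Verma module of $\mathfrak g_0$ over $T$ with tautological highest weight $t$. It is an $A_T$-module.

We use the following known results.

- For finite-dimensional $F$, the module $F\otimes M$ is projective in the deformed category $\mathcal O$ over $T$. Homomorphisms between projectives form free $T$-modules of finite rank, and their formation commutes with passage to the residue field [15, 8].
- The isotypic components of $A$ are free of finite rank over $Z_0$ (Kostant's theorem).
- The algebra $A/A\mathfrak m$ is the algebra of ad-finite endomorphisms of the Verma module with highest weight $\nu$ [11].

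By Nakayama's lemma, these results show that the natural map
$$\big(\operatorname{Hom}_{\mathbb C}(F,F')\otimes A_T\big)^{\mathfrak g_0}\longrightarrow\operatorname{Hom}_{\mathfrak g_0,T}(F\otimes M,F'\otimes M) \tag{5.1}$$
is bijective for finite-dimensional $GL(E)$-modules $F,F'$. In particular, $A_T$ acts faithfully on $M$. The next lemma is the deformed form of the correspondence between ideals and submodules in [2].

**Lemma 5.1.** *If $B,B'$ are ideals of $A_T$ and $BM\subset B'M$, then $B\subset B'$.*

*Proof.* Let $F\subset B$ be finite-dimensional and ad-stable. Since $FM$ is finitely generated, $FM\subset F'M$ for some finite-dimensional ad-stable $F'\subset B'$. By projectivity, the action map $F\otimes M\to M$ factors through $F'\otimes M$. By (5.1) and faithfulness, $F\subset F'A_T$. □

The ring $\mathbb C[x]\otimes_{Z_0}T$ is a product of local rings, indexed by the distinct orderings $\tau$ of $\nu$. Let $1_\tau$ be the corresponding idempotents. Extend $f\mapsto a_f$ by $T$-linearity, and let $B_\tau\subset A_T$ be the ideal generated by the values of $a_{1_\tau}$.

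**Lemma 5.2.** *If $\tau$ lists all entries of one color first, then $P\subset B_\tau$.*

*Proof.* For each $z$ of the second color, consider the block $\{i\mid\nu_i\in\{z+1,z\}\}$. The non-empty blocks are intervals partitioning $\{1,\dots,n\}$. Let $\mathfrak l\oplus\mathfrak u$ be the standard parabolic subalgebra of $\mathfrak g_0$ that they define. Let $M_{\mathfrak l}$ be the Verma module of $\mathfrak l$ over $T$, and let $s:M_{\mathfrak l}\to M_{\mathfrak l}^\vee$ be the Shapovalov map to its dual. We use the Shapovalov determinant formula and the Jantzen sum formula [9, Chapter 5].

Let $r$ be the product of the elements $t_i-t_j-1$ over all $i<j$ in one block with $\nu_i-\nu_j=1$. These elements are the only non-invertible factors of the Shapovalov determinants of $M_{\mathfrak l}$.

Let $\mathfrak p\subset T$ be the prime generated by one of them. Over the residue field of $\mathfrak p$, the only integral positive root is $\alpha=\varepsilon_i-\varepsilon_j$. The right side of the sum formula is the character of the Verma module whose highest weight is lowered by $\alpha$, and that module is simple. So the Verma modules of both $\mathfrak l$ and $\mathfrak g_0$ over this field have length two, and the second term of their Jantzen filtrations is zero.

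Thus $rs^{-1}$ has no pole at any height one prime, so it is defined over $T$. Its image $N_{\mathfrak l}$ is isomorphic to $M_{\mathfrak l}^\vee$ and equals $s^{-1}(rM_{\mathfrak l}^\vee)$. In other words, $N_{\mathfrak l}$ is the common kernel of the maps from $M_{\mathfrak l}$ to the simple highest weight $\mathfrak l$-modules over the residue fields of the primes $\mathfrak p$.

Let $N\subset M$ be obtained from $N_{\mathfrak l}$ by parabolic induction. Each of these simple $\mathfrak l$-modules induces to a proper non-zero quotient of a Verma module of length two. The induced module is therefore simple, and $P$ kills it because $\Delta\in\mathfrak p$. By exactness of induction, $PM\subset N$.

Next we find the simple quotients of $N$. Let $\nu'$ be obtained from $\nu$ by reversing each block. The Verma module of $\mathfrak l$ with highest weight $\nu$ has simple socle of highest weight $\nu'$. So this is the highest weight of the only simple quotient of $M_{\mathfrak l}^\vee$.

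A simple quotient $L$ of $N$ is killed by the maximal ideal of $T$, by Nakayama's lemma on weight spaces. It is therefore a highest weight $\mathfrak g_0$-module. The image of $N_{\mathfrak l}$ in $L$ is a non-zero submodule of the simple $\mathfrak l$-module $L^{\mathfrak u}$. Hence $L=L(\nu')$.

In $(\nu'_n,\dots,\nu'_1)$, no entry $z$ of the second color precedes an entry $z+1$. So $\tau$ is attainable from $\nu'$: move the entries of the first color to the left, and then reorder within each color. By Lemma 4.2, $B_\tau L(\nu')\ne0$.

Thus the finitely generated module $N/B_\tau N$ has no simple quotient, and so it is zero. We get $PM\subset N\subset B_\tau M$, and Lemma 5.1 applies. □

**Theorem 5.3.** *The largest ideal $\operatorname{Mat}(J)$ of $\operatorname{Mat}(A)$ contained in $\bar U$ satisfies*
$$\Theta A+P^2\subset J\subset P.$$
*For $n\ge4$ the second inclusion is strict.*

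*Proof.* By Lemmas 3.1, 3.2, 3.4 and 4.5, only the inclusion $P^2\subset J$ remains.

Fix $\mathfrak m$, and choose an opposite pair $(\tau,\tau')$ of orderings of $\nu$. By Lemma 4.3, the ideal $\mathcal K\otimes_{Z_0}T$ contains the local factor of $\mathcal C\otimes_{Z_0}T$ at this point. In particular it contains $1_\tau\otimes1_{\tau'}$. The values of $a_{1_\tau}$ and of $a_{1_{\tau'}}$ span ad-stable subspaces, so $B_\tau B_{\tau'}\subset JA_T$. By Lemma 5.2, $P^2\subset JA_T$.

The ring $T$ is faithfully flat over the localization of $Z_0$ at $\mathfrak m$. So the $Z_0$-module $(P^2+J)/J$ vanishes at every maximal ideal, and it is zero. □

**Corollary 5.4.** *Let $\mathfrak a$ be an ideal of $A$. The image of $\bar U$ in $\operatorname{Mat}(A/\mathfrak a)$ contains $\operatorname{Mat}((P^2+\mathfrak a)/\mathfrak a)$. It is the whole matrix algebra if and only if $\mathfrak a+P=A$. If $\mathfrak a=A\mathfrak m$ for any maximal ideal $\mathfrak m\subset Z_0$, then $(P^2+\mathfrak a)/\mathfrak a\neq0$.*

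*Proof.* The first assertion follows from Theorem 5.3. By the proof of Lemma 3.1, surjectivity is equivalent to $\mathfrak a+J=A$. Since $P^2\subset J\subset P$, this is equivalent to $\mathfrak a+P=A$.

For the last assertion, let $t$ be the multiset of $\mathfrak m$ ordered by increasing real part. Then $\Delta(t)\ne0$. By the proof of Lemma 4.5, $\Delta=h(a_\Pi(e_n,\dots,e_1))$ lies in $h(P)$. So $PL(t)=L(t)$, and hence $P^2L(t)\ne0$. □

When $\Theta\notin\mathfrak m$, we have $A\mathfrak m+P=A$. This case gives the surjection underlying [14, Theorem 5.7].

## 6. THE ALGEBRA $\operatorname{Gr}\bar U$

Let $G$ be the supergroup of $\mathfrak g$. In [14], the ideal $I_Q\subset S(\mathfrak g)$ of $Q$ is defined as the kernel of pullback along the action map $G\times\mathfrak g_0^*\to\mathfrak g^*$. Since $G$ is connected, Taylor expansion at the identity gives
$$I_Q=\{f\in S(\mathfrak g)\mid(\operatorname{ad}(u)f)|_{\mathfrak g_0^*}=0\text{ for all }u\in U\}.$$
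We have $I\subset U\mathfrak g_1$, so the ad-stable ideal $\operatorname{Gr}I$ vanishes on $\mathfrak g_0^*$. Hence $\operatorname{Gr}I\subset I_Q$, and there is a natural surjection $\operatorname{Gr}\bar U\to\mathcal O(Q)$.

Extend $\bar\varphi$ to an $R$-linear map $R\otimes\Lambda^d\mathfrak g_1\to\mathfrak j$.

**Lemma 6.1.** $\operatorname{Ker}\bar\varphi\subset I_Q$.

*Proof.* Let $f\in R\otimes\Lambda^d\mathfrak g_1$. Restriction to $\mathfrak g_0^*$ commutes with $\operatorname{ad}\mathfrak g_0$ and kills all non-zero $\mathbb Z$-degrees. Since $U=A\,\Lambda(\mathfrak g_1)\Lambda(\mathfrak g_{-1})$, we have $f\in I_Q$ as soon as $\operatorname{ad}(Y)f$ vanishes on $\mathfrak g_0^*$.

In a term that survives restriction, each of the $d$ derivations acts on a different factor from $\mathfrak g_1$. So the restriction is $\pm\bar\varphi(f)$. □

**Lemma 6.2.** *If the algebras $\operatorname{Gr}\bar U$ and $\mathcal O(Q)$ are isomorphic, then $\operatorname{Gr}J=\mathfrak j$.*

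*Proof.* A surjective endomorphism of a Noetherian ring is injective. So the hypothesis forces the natural surjection to be bijective, that is, $\operatorname{Gr}I=I_Q$.

Let $0\ne a\in J$. Choose $u\in U_d$ with $\varphi(u)=a$, of least possible filtration degree $m$. Write $u$ in the PBW basis of $\Lambda(\mathfrak g_{-1})A\Lambda(\mathfrak g_1)$, and discard the monomials with more than $d$ factors from $\mathfrak g_1$. We may thus assume that $u\in A^{m-d}\Lambda^d\mathfrak g_1$. Let $f$ be its symbol. Then $a\in A^m$, and the degree $m$ symbol of $a$ is $\bar\varphi(f)$.

If $\bar\varphi(f)=0$, then $f\in\operatorname{Gr}I$ by Lemma 6.1. Since $I$ is $\mathbb Z$-graded, we could lower the filtration degree of $u$ by subtracting an element of $I\cap U_d$. This would not change $\varphi(u)$, contrary to minimality. So the leading symbol of $a$ is $\bar\varphi(f)\in\mathfrak j$. □

**Lemma 6.3.** *If $n\ge7$, then for some $v,w\in E$ the polynomial (4.2) does not belong to $\mathfrak j$.*

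*Proof.* Put $e=\binom{n-1}2$. The polynomial (4.2) is not identically zero. It has degree $d+e$ in $q$, degree $2n-1$ in $v$ and degree $1$ in $w$.

Suppose that it lies in $\mathfrak j$ for all $v,w$. By complete reducibility it equals $H(q,v,w,\Gamma(q))$ for an $SL(E)$-invariant polynomial $H$. Here $H$ has degrees $e$, $2n-1$, $1$ in $q$, $v$, $w$, and is linear in its last argument, which lies in $E^{\otimes2n}$.

By (B), $H(q,v,w,u_1\otimes\dots\otimes u_{2n})$ is a linear combination of products of traces and determinants. Each product has $4n$ columns in total, so it has four determinants. We show that each product vanishes on $\Lambda^n(S^2E)$. This gives a contradiction, because $\Gamma(q)\in\Lambda^n(S^2E)$.

Consider a non-zero product. Suppose that its $i$-th determinant has $m_i$ columns of the form $q^kv$, so that $\sum m_i=2n-1$. Within one determinant the exponents of these columns are distinct. Their total degree in $q$ is therefore at least
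$$\sum_{i=1}^4\binom{m_i}2\ \ge\ \frac{(2n-1)^2}{8}-\frac{2n-1}{2}\ =\ e-\frac38 .$$
Being an integer, it is at least $e$. So no other column involves $q$. The vectors $u_1,\dots,u_{2n}$ are thus divided into four groups, one for each determinant, and the product is skew within each group.

A tensor in $\Lambda^n(S^2E)$ is symmetric in each pair of positions $(2j-1,2j)$. It changes sign when two such pairs are exchanged. If some pair lies in a single group, the product vanishes on the tensor.

Otherwise each of the $n$ pairs meets two different groups. Since $n>\binom42$, two pairs meet the same two groups. These pairs can be exchanged by one transposition in each of the two groups. This permutation fixes the product and changes the sign of the tensor. So the product again vanishes on the tensor. □

Theorem 4.4 and Lemma 6.3 give $\operatorname{Gr}J\ne\mathfrak j$ for $n\ge7$. By Lemma 6.2 we obtain

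**Theorem 6.4.** *For every $n\ge7$ we have $\operatorname{Gr}I\subsetneq I_Q$, and $\operatorname{Gr}\bar U$ is not isomorphic to $\mathcal O(Q)$, even as an associative algebra. Thus Conjecture 6.5 of [14] is false.*

Finally we locate the difference between the two algebras. Theorem 6.6 of [14] identifies them over the regular semisimple elements. We prove that they agree over all regular elements, as indicated in [14, Remark 6.12].

**Theorem 6.5.** *For every $n$, a power of $\mathfrak j$ annihilates $I_Q/\operatorname{Gr}I$. In particular, $\operatorname{Gr}\bar U\to\mathcal O(Q)$ is an isomorphism over the regular elements of $\mathfrak g_0^*$.*

*Proof.* The finitely generated $R$-module $\mathcal N=I_Q/\operatorname{Gr}I$ carries compatible actions of $S(\mathfrak g)$ and $\operatorname{ad}\mathfrak g$. Its $\mathbb Z$-degrees are at most $d$, because $U_k\subset I$ for $k>d$.

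Its degrees are also greater than $-d$. Indeed, $S(\mathfrak g)_{-d}=RY$. For $g\in R$ and $b\in\Lambda^d\mathfrak g_1$, the restriction of $\operatorname{ad}(b)(gY)$ to $\mathfrak g_0^*$ is $\pm g\bar\varphi(b)$. So $I_Q\cap RY=0$.

Fix $b=b_1\cdots b_d$ with $\beta=\bar\varphi(b)\ne0$. Both actions extend to $\mathcal N[\beta^{-1}]$. Suppose that this module is non-zero, and let $k>-d$ be its lowest degree. Every element $f$ of degree $k$ is killed by $\mathfrak g_{-1}$ under both actions. The Leibniz rule then gives
$$\operatorname{ad}(Y)(bf)=\pm\beta f,\qquad Y\cdot\operatorname{ad}(b)f=\pm\beta f.$$
For the second identity, move $Y$ past the derivations. Every term in which fewer than $d$ of them act on $Y$ passes through a degree below $k$, and so vanishes.

For $f\neq0$ it follows that $\operatorname{ad}(Y)\big(Yb\cdot\operatorname{ad}(b)f\big)=\pm\beta^2f\ne0$. But $b\cdot\operatorname{ad}(b)f$ has degree $k+2d>d$, so it is zero. This contradiction shows that $\mathcal N[\beta^{-1}]=0$, which proves the first assertion.

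At a regular element of $\mathfrak g_0^*$ the stabilizer in $\mathfrak g_{-1}$ is zero [14, Lemma 6.1]. So one of the minors $\beta$ is non-zero there, which proves the second assertion. □

*Remark* 6.6. Theorem 6.4 also holds for $p(n)=[\mathfrak g,\mathfrak g]$. The generators $\varphi(b)$ lie in $U(sl(n))$. So $J$ and $\mathfrak j$ are obtained from their analogues for $sl(n)$ by adjoining a central variable, and the inequality $\operatorname{Gr}J\ne\mathfrak j$ passes to those analogues. The proofs of Lemmas 6.1 and 6.2 are unchanged, with the radical given by [14, Theorem 3.6].
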